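\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sP}{\mathscr P}
\newcommand{\sD}{\mathscr D}
\newcommand{\sS}{\mathscr S}
\newcommand{\sPD}{\mathscr{PD}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bb}{\mathsf b}
\newcommand{\cc}{\mathsf c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pf}{\mathrm{Pf}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\arraystretch}{1.25}

\title[The Capelli eigenvalue problem for all simple Jordan superalgebras]{The Capelli eigenvalue problem for all\\ simple Jordan superalgebras}
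\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a finite dimensional complex simple Jordan superalgebra, let $\g$ be the degree zero part of its Tits--Kantor--Koecher superalgebra, and set $V:=J^*$. Sahi, Salmasian and Serganova computed the eigenvalues of the Capelli operators on the superpolynomial algebra $\sP(V)$, assuming complete reducibility and excluding certain families of $J$. We solve the problem for every $J$: we find the indecomposable summands of $\sP(V)$ and the eigenvalues on them of all $\g$-invariant differential operators. The eigenvalues are limits of sums of generalized binomial coefficients. The new cases are the family $D_t$ for positive rational $t$, the Kantor series $JP(0,n)$, the Kaplansky superalgebra, and the family $(1,2n)_+$, which has an additional series of Capelli operators of Pfaffian type. Outside the Kantor series we also compute the nilpotent parts of the operators.
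\end{abstract}

\maketitle

\section{Introduction and main results}

Let $J$ be a finite dimensional complex simple Jordan superalgebra with $J_{\bar1}\neq\{0\}$, and write $L_a$ for multiplication by $a\in J$. The operators $L_a$ and $[L_a,L_b]$ span a Lie superalgebra $\g$, the degree zero part of the Tits--Kantor--Koecher superalgebra of $J$.\footnote{In Cases I, VI and VII of Table \ref{tbl}, which we only quote, we take for $\g$ the slight modification used in \cite{SSS1}.} Set $V:=J^*$. The algebra $\sP=\sP(V)$ of superpolynomials on $V$ is the symmetric algebra $\sS(J)$. Let $\sP^d$ be its part of degree $d$, and let $\sD^d$ be the space of constant coefficient differential operators that are homogeneous of order $d$.

For each $T\in\End_\g(\sP^d)$ there is a unique operator $D_T\in\sP^d\sD^d$ that acts on $\sP^d$ as $d!\,T$. The $D_T$ span the algebra $\sPD(V)^\g$ of invariant differential operators (see Appendix \ref{app}). When $T$ is the projection onto a summand of $\sP^d$, one calls $D_T$ a \emph{Capelli operator}. The \emph{Capelli eigenvalue problem} asks for the spectrum of $D_T$ on the whole of $\sP$.

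For ordinary Jordan algebras the problem was solved by Sahi \cite{Sahi}, following work of Kostant and Sahi \cite{KoSa}. The first super cases were treated in \cite{SS} and \cite{ASS}. Sahi, Salmasian and Serganova \cite[Thm 1.13]{SSS1} then solved it for unital $J$, other than $(0,2n)_+$ and $JP(0,n)$, under the hypothesis that $\sP$ is completely reducible and multiplicity-free. Later the same authors studied the superalgebras $(m,2n)_+$ for which complete reducibility fails \cite{SSS2}, and Lepine \cite{Lep} settled the case $(0,2n)_+$. The dependence of the formulas on a Borel subalgebra is the subject of \cite{CNS}.

These papers leave out $D_t$ for $t\in\Q^{>0}$, the Kantor series $JP(0,n)$, and the non-unital Kaplansky superalgebra $K$. They also do not account for all of the Capelli operators of $(1,2n)_+$ (see Remark \ref{rmk:split}). In this paper we solve the problem with no hypothesis on $J$.

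\subsection*{Classes of partitions}
By the classification of Kac and Kantor (see \cite{Kac}, \cite{CK}), $J$ occurs in Table \ref{tbl}; recall that $D_{-1}\cong JP(0,1)\cong gl(1,1)_+$. We refer to the rows of the table as \emph{Cases}. In the table, $\cH_d(r,s)$ is the set of partitions $\lambda$ of $d$ with $\lambda_{r+1}\le s$, and $\mathcal{DP}_d(n)$ is the set of strict partitions of $d$ with at most $n$ parts. In Case II we have $\g\cong\mathfrak{gl}(m|2n)$. Set $\Omega:=\bigcup_d\Omega_d$.

\begin{table}[ht]
\begin{tabular}{lllll}
 & $J$ & Remarks & $\Omega_d$ & $\theta_J$\\ \hline
I & $gl(m,n)_+$ & $m,n\ge1$ & $\cH_d(m,n)$ & $1$\\
II & $osp(m,2n)_+$ & $m,n\ge1$ & $\cH_d(m,n)$ & $\frac12$\\
III & $(m,2n)_+$ & $m,n\ge1$ & $\cH_d(2,0)$ & $\frac{m-1}2-n$\\
 & & $m=0$, $n\ge1$ & $\{\lambda\in\cH_d(2,0):\lambda_1-\lambda_2\le2n+1\}$ & $-\frac12-n$\\
IV & $D_t$ & $t\neq0,-1$ & $\cH_d(1,1)$ & $-\frac1t$\\
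V & $F$ & & $\cH_d(2,1)$ & $\frac32$\\
VI & $p(n)_+$ & $n\ge2$ & $\mathcal{DP}_d(n)$ & \\
VII & $q(n)_+$ & $n\ge2$ & $\mathcal{DP}_d(n)$ & \\
VIII & $JP(0,n)$ & $n\ge2$ & $\{(d)\}$ & \\
IX & $K$ & & $\{(d)\}$ & \\ \hline
\end{tabular}
\medskip
\caption{The sets $\Omega_d$ and the parameters $\theta_J$.}\label{tbl}
\end{table}

\begin{dfn}\label{dfn:class}
A \emph{linked pair} is a subset $\{\mu,\mu^\dagger\}$ of $\Omega_d$ of one of the following two kinds.
\begin{itemize}
\item[(a)] In Case III with $\theta_J\in\Z^{<0}$: \ $\mu_1-\mu_2<-\theta_J\le\mu_1$ and $\mu^\dagger=(\mu_2-\theta_J,\mu_1+\theta_J)$.
\item[(b)] In Case IV: \ $\mu=(p,1^q)$ and $\mu^\dagger=(p+1,1^{q-1})$, where $p,q\ge1$ and $p+\theta_Jq=0$.
\end{itemize}
Distinct linked pairs are disjoint. A \emph{class} is either a linked pair, or a singleton $\{\mu\}$ where $\mu$ belongs to no linked pair.

In Case III with $m=1$, we call $\mu$ \emph{split} if $\mu_1-\mu_2\ge2n+1$, and we then set $\mu^\circ:=(\mu_1-2n-1,\mu_2)$. A split partition belongs to no linked pair.
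\end{dfn}

Our first result describes the summands of $\sP$. Homomorphisms of either parity are allowed throughout.

\begin{thm}\label{thm:dec}
For every $J$ and every $d\ge0$ there is a decomposition $\sP^d=\bigoplus_\bb V_\bb$, indexed by the classes $\bb\subseteq\Omega_d$, such that $\Hom_\g(V_\bb,V_\cc)=0$ for $\bb\ne\cc$. We have $\End_\g(V_\bb)=\C\,\id$, with the following exceptions.
\begin{itemize}
\item[\rm(i)] If $\bb$ is a linked pair, then $\End_\g(V_\bb)=\C\,\id\oplus\C N_\bb$, where $N_\bb\neq0$ and $N_\bb^2=0$.
\item[\rm(ii)] If $\bb=\{\mu\}$ and $\mu$ is split, then $V_\bb=V_\mu^+\oplus V_\mu^-$ and $\End_\g(V_\bb)=\C\,\id\oplus\C S_\mu$, where $S_\mu$ acts by $\pm1$ on $V_\mu^\pm$.
\item[\rm(iii)] In Case VIII, $\End_\g(\sP^d)=\C\,\id\oplus\mathcal N_d$, where $\mathcal N_d$ is a nilpotent ideal.
\end{itemize}
\end{thm}

Thus $\sP$ has a unique decomposition into indecomposable modules, and every invariant operator has a single eigenvalue on each of them. We extend $N_\bb$ and $S_\mu$ by zero to $\sP^d$; the normalization of $N_\bb$ is fixed in Sections \ref{sec:Dt} and \ref{sec:spin}. Let $D_\bb$ be the Capelli operator of the projection onto $V_\bb$. The Capelli operators of $V_\mu^\pm$ are then $\frac12(D_{\{\mu\}}\pm D_{S_\mu})$.

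\subsection*{Generalized binomial coefficients}
Let $r,s\ge0$ and $\vartheta\in\C\setminus\Q^{\le0}$. Let $\Lambda_{r,s,\vartheta}$ consist of the polynomials $f(x,y)$ that are symmetric in $x_1,\dots,x_r$ and in $y_1,\dots,y_s$, and that satisfy
\[
f(x+\tfrac12\mathsf e_i,y-\tfrac12\mathsf e_j)=f(x-\tfrac12\mathsf e_i,y+\tfrac12\mathsf e_j)\qquad\text{whenever }x_i+\vartheta y_j=0.
\]
Here the $\mathsf e_i$ are standard basis vectors. We evaluate $f$ at $\lambda\in\cH_k(r,s)$, with transpose $\lambda'$, by setting
\[
x_i=\lambda_i-\vartheta(i-\tfrac12)-\tfrac12(s-\vartheta r),\qquad
y_j=\max\{\lambda_j'-r,0\}-\vartheta^{-1}(j-\tfrac12)+\tfrac12(\vartheta^{-1}s+r).
\]

\begin{thm}[Knop--Sahi \cite{KnSa}, Sergeev--Veselov \cite{SV}; see {\cite[Thm 1.8]{SSS1}}]\label{thm:int}
For $\mu\in\cH_d(r,s)$ there is a unique element of $\Lambda_{r,s,\vartheta}$ of degree at most $d$ whose value at each $\lambda\in\bigcup_{k\le d}\cH_k(r,s)$ is $\delta_{\lambda,\mu}$.
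\end{thm}

The value of this polynomial at an arbitrary $\lambda\in\bigcup_k\cH_k(r,s)$ is the \emph{generalized binomial coefficient} $\binom\lambda\mu_\vartheta$ (compare \cite{OO}). It is a rational function of $\vartheta$ whose poles lie in $\Q^{\le0}$. In Cases I--V we use the pair $(r,s)$ shown in Table \ref{tbl}.

In the other cases the symbol does not depend on $\vartheta$. In Cases VI and VII it denotes $Q^*_\mu(\lambda)/Q^*_\mu(\mu)$, where $Q_\mu^*$ is the factorial Schur $Q$-polynomial \cite{Iv}. In Cases VIII and IX it denotes $\binom{|\lambda|}{|\mu|}$.

For a class $\bb\subseteq\Omega_d$ and $\lambda\in\Omega$, set
\[
\Phi_\bb(\lambda;\vartheta):=d!\sum_{\mu\in\bb}\binom\lambda\mu_{\!\vartheta}.
\]
If $\bb=\{\mu,\mu^\dagger\}$ is a linked pair, set also
\[
\Psi_\bb(\lambda;\vartheta):=d!\,(\vartheta-\theta_J)\binom\lambda\mu_{\!\vartheta}.
\]
We write $x^{\underline k}:=x(x-1)\cdots(x-k+1)$. Our main result is the following.

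\begin{thm}\label{thm:main}
Let $J$ be any finite dimensional complex simple Jordan superalgebra with $J_{\bar1}\ne\{0\}$.
\begin{itemize}
\item[\rm(i)] Let $(D,\Phi)$ be $(D_\bb,\Phi_\bb)$ for a class $\bb$, or $(D_{N_\bb},\Psi_\bb)$ for a linked pair $\bb$. Then $\Phi(\lambda;\vartheta)$ is regular at $\vartheta=\theta_J$ for all $\lambda\in\Omega$. If $\cc=\{\lambda\}$ is a class, then $D$ acts on $V_\cc$ by the scalar $\Phi(\lambda;\theta_J)$. If $\cc=\{\lambda,\lambda^\dagger\}$ is a linked pair, then
\[
D\big|_{V_\cc}=\Phi(\lambda;\theta_J)\,\id+\Big(\lim_{\vartheta\to\theta_J}\frac{\Phi(\lambda;\vartheta)-\Phi(\lambda^\dagger;\vartheta)}{\vartheta-\theta_J}\Big)N_\cc.
\]
\item[\rm(ii)] In Case III with $m=1$, let $\mu$ be split. For split $\lambda$, the operator $D_{S_\mu}$ acts on $V_\lambda^\pm$ by the scalar
\[
\pm|\mu|!\,\frac{(\lambda_1-\lambda_2)^{\underline{2n+1}}}{(\mu_1-\mu_2)^{\underline{2n+1}}}\binom{\lambda^\circ}{\mu^\circ}_{\!n+1}.
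\]
It acts by zero on all other summands.
\item[\rm(iii)] In Case VIII, if $T\in\mathcal N_d$ then $D_T$ is nilpotent on every $\sP^k$.
\end{itemize}
\end{thm}

By Theorem \ref{thm:dec}, the operators in Theorem \ref{thm:main} span $\sPD(V)^\g$. The theorem therefore gives every eigenvalue of every invariant operator, and outside Case VIII it gives the complete action. In Case VIII the ideals $\mathcal N_d$ are not all zero (Proposition \ref{prp:N}). We do not find bases for them, but by (iii) they have no effect on eigenvalues.

\begin{rmk}\label{rmk:known}
In Cases I, II, V, VI and VII all classes are singletons, and Theorems \ref{thm:dec} and \ref{thm:main} are \cite[Thms 1.4 and 1.13, Rem.~1.7]{SSS1}. We quote these cases and prove the other four.

Our arguments in Cases III and IV apply to all values of the parameters, and they use neither the Harish-Chandra homomorphism nor highest weight classifications. They recover the corresponding results of \cite{SSS1}, \cite{SSS2} and \cite{Lep} along the way (the last two papers omit the factor $d!$). The idea of cancelling poles by summing over a linked pair is due to \cite{SSS2}. What is new is Case IV with $t\in\Q^{>0}$, the operators $D_{S_\mu}$, and Cases VIII and IX.
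\end{rmk}

\begin{rmk}\label{rmk:split}
In the arXiv version of \cite{SSS2} it is stated that the degree and Casimir operators generate $\sPD(V)^\g$, also when $\dim V_{\bar0}=2$. In that case, which is $J\cong(1,2n)_+$, they generate only the subalgebra fixed by a reflection in $\mathrm O(2)$. The formulas of \cite{SSS2} are valid for this subalgebra, and the $D_{S_\mu}$ span a complement of it. The first of them has order $2n+1$ and is an analogue of Sergeev's super Pfaffian \cite{Ser}.

For a check, note that $(1,2)_+\cong D_1$ belongs to both Case III and Case IV. Lemma \ref{lem:DtEnd} gives $\dim\End_\g(\sP^3)=3$, whereas $\cH_3(2,0)$ has two elements.
\end{rmk}

\begin{rmk}
The module structure of symmetric algebras of spherical representations is studied by Sherman \cite{Sh}. Reif, Sahi, Serganova and Sherman \cite{RSSS} describe the algebra of eigenvalue polynomials of invariant operators on supersymmetric spaces of Kac--Moody type. Their invariance conditions are of the same kind as \eqref{eq:div} below. The Capelli problem asks instead for the polynomials attached to particular operators.
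\end{rmk}

\section{Realizations of $J$ and $\g$}\label{sec:real}

We write $\circ$ for the Jordan product, and we regard elements of $\g$ as superderivations of $\sP=\sS(J)$. The degree operator is denoted by $E$. If $J$ has a unit $e$, then $L_e=E$, and we set $\fk:=\mathrm{stab}_\g(e)$.

\medskip\noindent\textbf{Case III.}
Here $J=\C e\oplus U$, where $U\cong\C^{m|2n}$ carries a nondegenerate even supersymmetric form, and $a\circ b=(a,b)e$ for $a,b\in U$. We extend the form to $J$ by $(e,e)=-1$ and $(e,U)=0$. Then $\g=\C E\oplus\g'$, where $\g'=\mathfrak{osp}(J)$, and $\fk=\mathfrak{osp}(U)$.

There are $\g'$-invariant elements $R\in\sP^2$ and $\Delta\in\sD^2$, the squared norm and the Laplacian (see \cite{Cou}). We normalize them so that
\begin{equation}\label{eq:sl2}
[\Delta,R]=E+\tfrac12\operatorname{sdim}J=E+\theta_J+1.
\end{equation}
Since $e^2$ occurs in $R$, multiplication by $R$ is injective. Dually, $\Delta$ is surjective.

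\medskip\noindent\textbf{Case IV.}
Set $\theta:=\theta_J$, so that $\theta\neq0,1$. After rescaling the usual basis, $D_t$ is spanned by orthogonal even idempotents $z_1,z_2$ and odd elements $\xi,\eta$, with
\[
z_i\circ\xi=\tfrac12\xi,\qquad z_i\circ\eta=\tfrac12\eta,\qquad \xi\circ\eta=\tfrac12(z_1-\theta z_2).
\]
Write $\partial_i:=\partial/\partial z_i$. Then $L_{z_i}=z_i\partial_i+\frac12(\xi\partial_\xi+\eta\partial_\eta)$, $2L_\xi=X_++X_-$ and $2L_\eta=Y_++Y_-$, where
\[
X_+:=\xi\partial_2+z_1\partial_\eta,\quad X_-:=\xi\partial_1-\theta z_2\partial_\eta,\quad
Y_+:=\eta\partial_2-z_1\partial_\xi,\quad Y_-:=\eta\partial_1+\theta z_2\partial_\xi.
\]
The operators $X_\pm$ and $Y_\pm$ have eigenvalue $\pm1$ under $\mathrm{ad}(L_{z_1}-L_{z_2})$. Hence they lie in $\g$, and together with the $L_{z_i}$ they generate $\g$. Since $[X_+,X_-]=(1-\theta)\xi\partial_\eta$ and $[Y_+,Y_-]=(\theta-1)\eta\partial_\xi$, the algebra $\g$ contains the copy of $\mathfrak{sl}_2$ that acts on $\C\xi\oplus\C\eta$.

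\medskip\noindent\textbf{Case VIII.}
Let $A$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and write $\partial_i:=\partial/\partial\xi_i$. As in \cite{CK}, $J=A\oplus\eta A$ with $\eta$ odd, and for $a,b\in A$ we have
\[
a\circ b=ab,\quad \eta a\circ b=\eta ab,\quad a\circ\eta b=(-1)^{|a|}\eta ab,\quad \eta a\circ\eta b=\sum_i(\partial_ia)(\partial_ib).
\]
Give each $\xi_i$ \emph{weight} $1$ and give $\eta$ weight $-1$. The product respects weights, so $J$, $\g$, $\sP$ and $\End_\g(\sP^d)$ are graded by weight.

For $c\in A$, define $\delta_c\in\End(J)$ by $\delta_c(a):=0$ and $\delta_c(\eta a):=ca$. The operator $L_{\eta\xi_l}$ maps $a\mapsto\eta\xi_la$ and $\eta a\mapsto\partial_la$. Therefore $[L_{\eta\xi_l},L_b]=(-1)^{|b|}\delta_{\partial_lb}$ for $b\in A$. Taking $b=\xi_l$, or $b=\xi_l\xi_k$ with $l\neq k$, and using $n\geq2$, we obtain
\begin{equation}\label{eq:delta}
\delta_1,\ \delta_{\xi_1},\dots,\delta_{\xi_n}\in\fk.
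\end{equation}

\medskip\noindent\textbf{Case IX.}
The superalgebra $K$ is spanned by an even idempotent $z$ and odd elements $\xi,\eta$, with $z\circ\xi=\frac12\xi$, $z\circ\eta=\frac12\eta$ and $\xi\circ\eta=\frac12z$. Decomposing $L_\xi$ and $L_\eta$ under $\mathrm{ad}\,L_z$ shows that $\g$ contains $\xi\partial_z$, $\eta\partial_z$, $z\partial_\xi$ and $z\partial_\eta$.

\section{Proof of Theorems \ref{thm:dec} and \ref{thm:main} when $J\cong D_t$}\label{sec:Dt}

The joint eigenspaces of $L_{z_1}$ and $L_{z_2}$ in $\sP$ are the lines $\C z_1^d$ and $\C z_2^d$, and the planes
\[
O_{a,b}:=\operatorname{span}\{\xi z_1^az_2^b,\ \eta z_1^az_2^b\}\quad(a,b\ge0),\qquad
M_{p,q}:=\operatorname{span}\{w,w'\}\quad(p,q\ge1),
\]
where $w:=z_1^pz_2^q$ and $w':=\xi\eta z_1^{p-1}z_2^{q-1}$. We attach the hook $(a+1,1^b)$ to $O_{a,b}$. Define vectors in $M_{p,q}$ and functionals on $M_{p,q}$ by
\[
w_+:=w+qw',\quad w_-:=\theta w-pw',\quad
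\phi_+(\alpha w+\beta w'):=q\alpha-\beta,\quad \phi_-(\alpha w+\beta w'):=p\alpha+\theta\beta.
\]
Then $\ker\phi_\pm=\C w_\pm$ and $\phi_-(w_+)=\phi_+(w_-)=p+\theta q$. Let $A_{p,q}\in\End(M_{p,q})$ be the nonzero map $x\mapsto\phi_-(x)w_+$. It satisfies $A_{p,q}^2=(p+\theta q)A_{p,q}$.

\begin{lem}\label{lem:DtEnd}
Let $d\ge1$. The elements $T\in\End_\g(\sP^d)$ correspond bijectively to the pairs of functions $f(a,b)$, for $a,b\ge0$ with $a+b=d-1$, and $g(p,q)$, for $p,q\ge1$ with $p+q=d$, that satisfy
\begin{equation}\label{eq:fg}
f(p-1,q)-f(p,q-1)=(p+\theta q)\,g(p,q).
\end{equation}
Here $T$ acts by $f(a,b)$ on $O_{a,b}$, by $f(d-1,0)$ on $z_1^d$, by $f(0,d-1)$ on $z_2^d$, and by $f(p,q-1)+g(p,q)A_{p,q}$ on $M_{p,q}$. In particular, $\dim\End_\g(\sP^d)=d$.
\end{lem}

\begin{proof}
An endomorphism $T$ preserves each joint eigenspace. Since $O_{a,b}$ is irreducible under $\mathfrak{sl}_2$, it acts there by a scalar $f(a,b)$. It remains to express that $T$ commutes with $X_\pm$ and $Y_\pm$.

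For $x\in M_{p,q}$ we have
\[
X_+x=\phi_+(x)\,\xi z_1^pz_2^{q-1},\qquad X_-x=\phi_-(x)\,\xi z_1^{p-1}z_2^q,
\]
and the same formulas hold for $Y_\pm$ with $\eta$ in place of $\xi$. In the other direction, $X_\pm(\xi z_1^az_2^b)=Y_\pm(\eta z_1^az_2^b)=0$, and
\[
X_+(\eta z_1^{p-1}z_2^q)=-Y_+(\xi z_1^{p-1}z_2^q)=w_+,\qquad
Y_-(\xi z_1^pz_2^{q-1})=-X_-(\eta z_1^pz_2^{q-1})=w_-.
\]
So the conditions on $T|_{M_{p,q}}$ are
\begin{align*}
Tw_-&=f(p,q-1)w_-,&\phi_+T&=f(p,q-1)\phi_+,\\
Tw_+&=f(p-1,q)w_+,&\phi_-T&=f(p-1,q)\phi_-.
\end{align*}
The first line says that $T-f(p,q-1)$ vanishes on $\ker\phi_-$ and has image in $\C w_+$. Equivalently, it equals $g(p,q)A_{p,q}$ for some scalar $g(p,q)$. Each equation in the second line then reduces to \eqref{eq:fg}.

The operators $X_\pm,Y_\pm$ connect $z_1^d$ only with $O_{d-1,0}$, and $z_2^d$ only with $O_{0,d-1}$, in both cases by nonzero maps. This gives the two remaining conditions. Finally, a solution of \eqref{eq:fg} is freely determined by $f(d-1,0)$ and the $d-1$ values of $g$.
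\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec} in Case IV]
Since $\theta\ne1$, at most one pair $(p,q)$ with $p+q=d$ satisfies $p+\theta q=0$. Call it \emph{singular}. For a class $\bb$, let $\pi_\bb$ be the endomorphism for which $f$ is the indicator function of $\bb$ and $g$ vanishes at the singular pair, if there is one.

On a nonsingular $M_{p,q}$, every endomorphism is diagonal in the basis $w_+,w_-$, with entries $f(p-1,q)$ and $f(p,q-1)$. On the singular $M_{p,q}$, each $\pi_\bb$ is a scalar. Hence the $\pi_\bb$ are orthogonal idempotents with sum $\id$. Let $V_\bb$ be the image of $\pi_\bb$.

If $\bb$ is the linked pair that corresponds to the singular $(p,q)$, define $N_\bb$ to be $q^{-1}A_{p,q}$ on $M_{p,q}$ and zero on the other joint eigenspaces. Then $N_\bb\in\End_\g(V_\bb)$ and $N_\bb^2=0$. By Lemma \ref{lem:DtEnd}, the $\pi_\bb$ and $N_\bb$ form a basis of $\End_\g(\sP^d)$.
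\end{proof}

Set $B_{a,b}(u,v):=\binom ua\binom vb$. For $T$ as in Lemma \ref{lem:DtEnd} and $p,q\geq0$ with $p+q=d$, let $h(p,q)$ be the coefficient of $z_1^pz_2^q$ in $T(z_1^pz_2^q)$. Thus $h(p,q)=f(p,q-1)+p\,g(p,q)$ when $p,q\ge1$. From \eqref{eq:fg} and Lemma \ref{lem:DtEnd} we obtain
\begin{equation}\label{eq:h}
h(p,q)=\frac{p\,f(p-1,q)+\theta q\,f(p,q-1)}{p+\theta q}\qquad\text{if }p+\theta q\ne0,
\end{equation}
where a term with coefficient zero is omitted.

\begin{prp}\label{prp:Dt}
Let $T\in\End_\g(\sP^d)$, where $d\geq1$. In every positive degree, the pair of functions that corresponds to $D_T$ is the restriction of the pair of polynomials
\begin{align*}
F(u,v)&:=d!\sum_{a+b=d-1}f(a,b)B_{a,b}(u,v)+d!\sum_{p+q=d}h(p,q)B_{p,q}(u,v),\\
G(k,l)&:=d!\sum_{p+q=d,\ p,q\ge1}g(p,q)B_{p-1,q-1}(k-1,l-1).
\end{align*}
Moreover $F(-1,0)=0$, and we have the polynomial identity
\begin{equation}\label{eq:div}
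F(k-1,l)-F(k,l-1)=(k+\theta l)\,G(k,l).
\end{equation}
\end{prp}

\begin{proof}
Apply Lemma \ref{lem:leib}(ii) to $\xi z_1^uz_2^v$. The choices of $d$ factors that include $\xi$ give the first sum in $F$. The other choices give the second sum, because $\xi\,T(z_1^pz_2^q)=h(p,q)\,\xi z_1^pz_2^q$.

Next, the coefficient of $w'$ in $Tw$ is $pq\,g(p,q)$. By the same lemma, the coefficient of $\xi\eta z_1^{k-1}z_2^{l-1}$ in $D_T(z_1^kz_2^l)$ is
\[
d!\sum\binom kp\binom lq\,pq\,g(p,q)=kl\,G(k,l).
\]
This proves the first assertion. By \eqref{eq:fg}, the identity \eqref{eq:div} holds for all integers $k,l\ge1$, and hence identically. Finally, $F(-1,0)=(-1)^{d-1}d!\,\big(f(d-1,0)-h(d,0)\big)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in Case IV]
The case $d=0$ is trivial, so let $d\geq1$. For a hook $\lambda$, set $(u,v):=(\lambda_1-1,\max\{\lambda_1'-1,0\})$. The coordinates in Theorem \ref{thm:int} are then $x_1=u+\frac12$ and $y_1=v+\frac12$.

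Suppose first that the parameter is some $\vartheta\notin\Q^{\le0}\cup\{1\}$, and let $\mu=(a+1,1^b)$. Consider the polynomial $F$ of $\pi_{\{\mu\}}$. It has degree at most $d$, and it lies in $\Lambda_{1,1,\vartheta}$ by \eqref{eq:div}. Its value at $\lambda$ is $d!\,\delta_{\lambda,\mu}$ for $|\lambda|\le d$; for the empty partition this is the equality $F(-1,0)=0$. Theorem \ref{thm:int} and \eqref{eq:h} now give
\begin{equation}\label{eq:hook}
\binom\lambda\mu_{\!\vartheta}=B_{a,b}(u,v)+\frac{a+1}{a+1+\vartheta b}\,B_{a+1,b}(u,v)+\frac{\vartheta(b+1)}{a+\vartheta(b+1)}\,B_{a,b+1}(u,v).
\end{equation}

Now let $\theta$ be arbitrary. By \eqref{eq:hook}, $\Phi(\lambda;\vartheta)=F_\vartheta(u,v)$ for a polynomial $F_\vartheta$ whose coefficients are rational in $\vartheta$. We claim that these coefficients are regular at $\theta$, and that $F_\theta$ is the polynomial $F$ that Proposition \ref{prp:Dt} attaches to $D$.

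For a singleton $\bb$, the denominators in \eqref{eq:hook} do not vanish at $\theta$, and the claim follows from \eqref{eq:h}. Let $\bb$ be the linked pair of the singular $(p,q)$. In its two binomial coefficients, the only coefficients with a pole at $\theta$ are those of $B_{p,q}$. They are
\[
\frac p{p+\vartheta q}\qquad\text{and}\qquad\frac{\vartheta q}{p+\vartheta q}.
\]
Their sum is $1$, which is $h(p,q)$ for $\pi_\bb$. The other coefficients agree with \eqref{eq:h}. This proves the claim for $\Phi_\bb$. For $\Psi_\bb$ we get $F_\theta=d!\,\frac pq B_{p,q}$, since $p+\vartheta q=q(\vartheta-\theta)$. This is the polynomial $F$ of $N_\bb$.

The claim gives the eigenvalues. Finally, let $\cc=\{\lambda,\lambda^\dagger\}$ be the linked pair of a singular $(k,l)$. By Proposition \ref{prp:Dt},
\[
D|_{V_\cc}=F(k-1,l)\,\id+l\,G(k,l)\,N_\cc.
\]
For generic $\vartheta$, the identity \eqref{eq:div} holds for $F_\vartheta$ and $\vartheta$, with some polynomial $G_\vartheta$. Division by a polynomial that is monic in the first variable shows that $G_\vartheta\to G$ as $\vartheta\to\theta$. Since $k+\vartheta l=l(\vartheta-\theta)$, we conclude that
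\[
\frac{\Phi(\lambda;\vartheta)-\Phi(\lambda^\dagger;\vartheta)}{\vartheta-\theta}=l\,G_\vartheta(k,l)\longrightarrow l\,G(k,l).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:dec} and \ref{thm:main} when $J\cong(m,2n)_+$}\label{sec:spin}

Set $\theta:=\theta_J$ and $Q:=R\Delta$. Induction on $k$, starting from \eqref{eq:sl2}, gives
\begin{equation}\label{eq:RD}
QR^k=R^kQ+k(E+\theta-k)R^k,\qquad R^k\Delta^k=\prod_{i=0}^{k-1}\big(Q-i(E+\theta-i)\big).
\end{equation}
For $\mu\in\cH_d(2,0)$ put $\nu_\vartheta(\mu):=\mu_2(\mu_1+\vartheta)$. If $\mu,\kappa\in\cH_d(2,0)$, then
\begin{equation}\label{eq:nu}
\nu_\vartheta(\mu)-\nu_\vartheta(\kappa)=(\mu_2-\kappa_2)(\mu_1+\vartheta-\kappa_2).
\end{equation}
Hence, for $\mu\ne\kappa$, we have $\nu_\theta(\mu)=\nu_\theta(\kappa)$ exactly when $\mu$ and $\kappa$ form a linked pair.

\subsection{The decomposition}
Let $\mu\in\cH_d(2,0)$ and $j:=\mu_1-\mu_2$. By \eqref{eq:RD}, $Q$ acts by $\nu_\theta(\mu)$ on the quotient $R^{\mu_2}\sP^j/R^{\mu_2+1}\sP^{j-2}$. This quotient has dimension
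\begin{equation}\label{eq:dim}
\dim\sS^j(U)+\dim\sS^{j-1}(U),
\end{equation}
which is nonzero exactly when $\mu\in\Omega_d$. For a class $\bb\subseteq\Omega_d$, let $V_\bb\subseteq\sP^d$ be the generalized eigenspace of $Q$ for the eigenvalue $\nu_\theta(\mu)$, where $\mu\in\bb$.

We claim that the minimal polynomial of $Q$ on $\sP^d$ is $\prod_{\mu\in\Omega_d}(\zeta-\nu_\theta(\mu))$. This polynomial annihilates $Q$ by the above. If $m=0$, its roots are distinct eigenvalues. If $m\ge1$, the operators $R^k\Delta^k$ for $0\le k\le d/2$ have the strictly decreasing nonzero images $R^k\sP^{d-2k}$. So they are $|\Omega_d|$ linearly independent polynomials in $Q$. The claim follows.

For a linked pair $\bb=\{\mu,\mu^\dagger\}$ we define
\[
N_\bb:=(\mu_2-\mu_2^\dagger)^{-1}\big(Q-\nu_\theta(\mu)\big)\big|_{V_\bb}.
\]
By the claim, $N_\bb\ne0$ and $N_\bb^2=0$.

Let $q\in\sS^2(U)$ be the $\fk$-invariant quadric. If $m=1$, choose $w\in U_{\bar0}$ with $(w,w)=1$, and scale $q$ so that $q=w^2+\omega$ with $\omega\in\sS^2(U_{\bar1})$. Note that $\omega^n\ne0=\omega^{n+1}$.

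\begin{lem}\label{lem:kinv}
If $m\ne1$, then $\sS(U)^\fk=\C[q]$. If $m=1$, then $\sS(U)^\fk$ has a basis that consists of the elements
\[
q^{j/2}:=\sum_{l=0}^n\binom{j/2}{l}w^{j-2l}\omega^l,\qquad\text{where $j\geq0$ is even or $j\ge2n+1$.}
\]
Consequently, $\dim(\sP^d)^\fk$ equals $|\Omega_d|$ plus the number of split partitions of $d$.
\end{lem}

\begin{proof}
For $m=0$ the first assertion is the classical description of the $\mathfrak{sp}(2n)$-invariants in an exterior algebra, and $q^n\neq0=q^{n+1}$.

Let $m\ge1$, and fix $w\in U_{\bar0}$ with $(w,w)=1$. For $x\in U$, let $\partial_x$ be the derivation that extends $(x,\cdot)$. Then $w\partial_u-u\partial_w\in\fk$ for all $u\in U_{\bar1}$. Let $f\neq0$ be an invariant, and let $f_l$ be its component of lowest degree $l$ in the odd variables. Then $w\partial_uf_l=0$ for all $u$, which forces $l=0$. Thus an invariant is determined by its image in $\sS(U_{\bar0})^{\mathfrak{so}(m)}$. For $m\ge2$ the latter algebra is generated by the image of $q$.

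For $m=1$ the same argument applies after inverting $w$. It shows that $q^{j/2}$ is the unique invariant with image $w^j$. This element is a polynomial if $j$ is even. If $j$ is odd, its last term is a nonzero multiple of $w^{j-2n}\omega^n$, so it is a polynomial exactly when $j\ge2n+1$.

Finally, $(\sP^d)^\fk=\bigoplus_{j\le d}e^{d-j}\sS^j(U)^\fk$. The even $j$ contribute $\lfloor d/2\rfloor+1$ if $m\ge1$, and $\min\{\lfloor d/2\rfloor,n\}+1$ if $m=0$. In both cases this is $|\Omega_d|$. When $m=1$, the odd $j\in[2n+1,d]$ are as numerous as the $j\equiv d\pmod2$ in the same interval, and the latter correspond to the split partitions of $d$.
\end{proof}

When $m=1$, set $z_\pm:=e\pm w$, so that $L_wz_\pm=\pm z_\pm$. Let $H_j^\pm\subseteq\sP^j$ be the $\g$-submodule generated by $z_\pm^j$.

\begin{lem}\label{lem:split}
Let $m=1$, let $\mu$ be split, and set $j:=\mu_1-\mu_2$. Then $\Delta H_j^\pm=0$, and $V_{\{\mu\}}=V_\mu^+\oplus V_\mu^-$, where $V_\mu^\pm:=R^{\mu_2}H_j^\pm$.
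\end{lem}

\begin{proof}
The vectors $z_\pm$ are isotropic, so $\Delta z_\pm^j=0$, and hence $\Delta H_j^\pm=0$. By \eqref{eq:RD} it follows that $V_\mu^\pm\subseteq V_{\{\mu\}}$.

The operator $\mathrm{ad}\,L_w$ defines a grading $\g'=\g'_{-1}\oplus\g'_0\oplus\g'_1$, in which $\g'_{\pm1}$ are odd and abelian of dimension $2n$. We have $\g_1'z_+=0$ and $\g'_0z_+\subseteq\C z_+$. Hence $H_j^+=\Lambda(\g'_{-1})z_+^j$. The eigenvalues of $L_w$ on $H_j^+$ thus lie in $[j-2n,j]$, and so they are positive. Similarly, those on $H_j^-$ are negative. Therefore $H_j^+\cap H_j^-=0$.

Next, $\g'_{-1}$ kills $z_-$, maps $U_{\bar1}$ into $\C z_-$, and satisfies $\g'_{-1}z_+=U_{\bar1}$. So the image of $H_j^+$ in $\sP/z_-\sP$ is $\bigoplus_{k=0}^{2n}\sS^k(U_{\bar1})z_+^{j-k}$. It follows that $\dim H_j^+=2^{2n}$, and likewise for $H_j^-$. By \eqref{eq:dim}, $\dim V_{\{\mu\}}=2^{2n+1}$, which completes the proof.
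\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec} in Case III]
The polynomials in $Q$ form a subalgebra of $\End_\g(\sP^d)$ of dimension $|\Omega_d|$. It is spanned by the projections onto the $V_\bb$ and by the $N_\bb$. The $S_\mu$ are linearly independent modulo this subalgebra. By Lemmas \ref{lem:kinv} and \ref{lem:cyc}, these elements span $\End_\g(\sP^d)$.
\end{proof}

\subsection{The resolvent of $Q$}
Define a polynomial in $x$ and $y$, with coefficients rational in $\zeta$ and $\vartheta$, by
\[
\cR_d^\vartheta(\zeta;x,y):=\sum_{k=0}^{\lfloor d/2\rfloor}\binom{x-2k}{d-2k}\,
\frac{\prod_{i=0}^{k-1}\big(y-i(x+\vartheta-i)\big)}{\prod_{i=0}^{k}\big(\zeta-i(d+\vartheta-i)\big)}.
\]

\begin{prp}\label{prp:res}
The following assertions hold for generic $\zeta$.
\begin{itemize}
\item[\rm(i)] If $T:=(\zeta-Q)^{-1}\big|_{\sP^d}$, then $D_T=d!\,\cR_d^\theta(\zeta;E,Q)$.
\item[\rm(ii)] If $\vartheta\notin\Q^{\le0}$ and $\lambda$ has at most two parts, then
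\[
\cR_d^\vartheta\big(\zeta;|\lambda|,\nu_\vartheta(\lambda)\big)=\sum_{\mu\in\cH_d(2,0)}\frac{1}{\zeta-\nu_\vartheta(\mu)}\binom\lambda\mu_{\!\vartheta}.
\]
\end{itemize}
\end{prp}

\begin{proof}
Put $\nu_i:=i(d+\vartheta-i)$ and $\ell:=\lfloor d/2\rfloor$. The sum that defines $(\zeta-y)\cR_d^\vartheta(\zeta;d,y)$ telescopes, and we obtain Newton's interpolation formula
\begin{equation}\label{eq:newton}
(\zeta-y)\,\cR_d^\vartheta(\zeta;d,y)=1-\prod_{i=0}^{\ell}\frac{y-\nu_i}{\zeta-\nu_i}.
\end{equation}

(i) By \eqref{eq:RD}, the $k$-th term of $\cR_d^\theta(\zeta;E,Q)$ is a scalar multiple of $R^k\binom E{d-2k}\Delta^k$. This operator lies in $\sP^d\sD^d$ by Lemma \ref{lem:leib}(iii). For $\vartheta=\theta$ we have $\prod_{i\le\ell}(Q-\nu_i)=R^{\ell+1}\Delta^{\ell+1}=0$ on $\sP^d$. So \eqref{eq:newton} shows that $\cR_d^\theta(\zeta;E,Q)$ acts on $\sP^d$ as $T$.

(ii) Both sides are polynomials of degree at most $d$ that are symmetric in $\lambda_1+\vartheta$ and $\lambda_2$. That is, they lie in $\Lambda_{2,0,\vartheta}$. By the uniqueness in Theorem \ref{thm:int}, it suffices to compare them for $|\lambda|\le d$. For $|\lambda|=d$ they agree by \eqref{eq:newton}. Now let $|\lambda|<d$. We have
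\[
\nu_\vartheta(\lambda)-i(|\lambda|+\vartheta-i)=(\lambda_2-i)(\lambda_1+\vartheta-i),
\]
so the $k$-th term on the left vanishes if $k>\lambda_2$. If $k\le\lambda_2$, it vanishes because $0\le|\lambda|-2k<d-2k$. The right side is also zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} in Case III]
Let $\bb\subseteq\Omega_d$ be a class, and let $\gamma$ be a small circle around $\nu_\theta(\mu)$, where $\mu\in\bb$. For $\vartheta$ near $\theta$, set
\[
F_\vartheta(x,y):=\frac{d!}{2\pi\sqrt{-1}}\oint_\gamma\chi_\vartheta(\zeta)\,\cR_d^\vartheta(\zeta;x,y)\,d\zeta.
\]
Here $\chi_\vartheta:=1$ if $D=D_\bb$. If $D=D_{N_\bb}$ and $\bb=\{\mu,\mu^\dagger\}$, then $\chi_\vartheta(\zeta):=\big(\zeta-\nu_\vartheta(\mu^\dagger)\big)/(\mu_2-\mu_2^\dagger)$; by \eqref{eq:nu}, it takes the value $\vartheta-\theta$ at $\zeta=\nu_\vartheta(\mu)$.

The coefficients of $F_\vartheta$ are holomorphic in $\vartheta$. Proposition \ref{prp:res} gives
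\[
D=F_\theta(E,Q)\qquad\text{and}\qquad\Phi(\lambda;\vartheta)=F_\vartheta\big(|\lambda|,\nu_\vartheta(\lambda)\big).
\]
This proves the regularity of $\Phi$ and the formula on singleton classes. If $\cc=\{\lambda,\lambda^\dagger\}$ is a linked pair, then $Q=\nu_\theta(\lambda)+(\lambda_2-\lambda_2^\dagger)N_\cc$ on $V_\cc$. So the coefficient of $N_\cc$ in $D|_{V_\cc}$ is
\[
(\lambda_2-\lambda_2^\dagger)\,\frac{\partial F_\theta}{\partial y}\big(|\lambda|,\nu_\theta(\lambda)\big).
\]
This is the asserted limit, because $\nu_\vartheta(\lambda)-\nu_\vartheta(\lambda^\dagger)=(\lambda_2-\lambda_2^\dagger)(\vartheta-\theta)$.
\end{proof}

\subsection{The Pfaffian operators}
Let $m=1$, so that $\theta=-n$. Set $\Pf:=D_{S_{(2n+1,0)}}$.

\begin{lem}\label{lem:pf}
The operator $\Pf$ commutes with $\Delta$. For split $\lambda$ it acts on $V_\lambda^\pm$ by $\pm(\lambda_1-\lambda_2)^{\underline{2n+1}}$, and it acts by zero on all other summands.
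\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $J$ that fixes $e$ and $U_{\bar1}$ pointwise and sends $w$ to $-w$. It normalizes $\g'$, commutes with $R$ and $\Delta$, and interchanges $V_\lambda^+$ and $V_\lambda^-$. So $\Pf$ anticommutes with $\sigma$. By Theorem \ref{thm:dec}, its restriction to each $\sP^d$ is therefore a linear combination of the $S_\lambda$.

The commutator $[\Delta,\Pf]$ lies in $\sP^{2n}\sD^{2n+2}\oplus\sP^{2n-1}\sD^{2n+1}$. By Lemma \ref{lem:leib}(i), each of its two components corresponds to a $\g'$-homomorphism $T:\sP^b\to\sP^a$, with $a\le2n$, that anticommutes with $\sigma$. Then $T(e^b)$ is $\fk$-invariant and changes sign under $\sigma$. Lemma \ref{lem:kinv} shows that $\sigma$ fixes every $\fk$-invariant of degree at most $2n$, so $T(e^b)=0$. By Lemma \ref{lem:cyc}, $e^b$ generates $\sP^b$ over $\g$, and hence over $\g'$. Thus $T=0$, and $[\Delta,\Pf]=0$.

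Now let $\lambda$ be split, and put $i:=\lambda_2$ and $j:=\lambda_1-\lambda_2$. Lemma \ref{lem:leib}(ii) gives $\Pf(z_+^j)=j^{\underline{2n+1}}z_+^j$. By \eqref{eq:RD},
\[
\Delta^i(R^iz_+^j)=\prod_{l=1}^il(l+j-n)\;z_+^j\neq0.
\]
Since $\Pf$ commutes with $\Delta^i$, the scalar by which it acts on $V_\lambda^+$ is $j^{\underline{2n+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Put $d:=|\mu|$ and $d^\circ:=d-2n-1$, and consider the operator
\[
\mathcal A(\zeta):=\Pf\cdot\cR_{d^\circ}^{\,n+1}(\zeta;E-2n-1,Q).
\]
We have $(E-2n-1)+(n+1)=E+\theta$. Also, $\Pf$ commutes with $E$, $Q$ and $\Delta$ by Lemma \ref{lem:pf}. So by \eqref{eq:RD}, the $k$-th term of $\mathcal A(\zeta)$ is a scalar multiple of
\[
R^k\,\Pf\binom{E-2n-1}{d^\circ-2k}\Delta^k.
\]
Hence $\mathcal A(\zeta)\in\sP^d\sD^d$ by Lemma \ref{lem:leib}(iii). Let $\mathcal A\in\sP^d\sD^d$ be its residue at $\zeta=\nu_{n+1}(\mu^\circ)$.

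For split $\lambda$, the operators $E-2n-1$ and $Q$ act on $V_\lambda^\pm$ by $|\lambda^\circ|$ and $\nu_{n+1}(\lambda^\circ)$. By \eqref{eq:nu}, the numbers $\nu_{n+1}(\kappa)$ for $\kappa\in\cH_{d^\circ}(2,0)$ are distinct. Proposition \ref{prp:res}(ii) and Lemma \ref{lem:pf} now show that $\mathcal A$ acts on $V_\lambda^\pm$ by
\[
\pm(\lambda_1-\lambda_2)^{\underline{2n+1}}\binom{\lambda^\circ}{\mu^\circ}_{\!n+1},
\]
and by zero on all other summands. In particular, $\mathcal A|_{\sP^d}=(\mu_1-\mu_2)^{\underline{2n+1}}S_\mu$. Therefore $D_{S_\mu}=d!\,\mathcal A/(\mu_1-\mu_2)^{\underline{2n+1}}$.
\end{proof}

\section{Proof of Theorems \ref{thm:dec} and \ref{thm:main} when $J\cong JP(0,n)$ or $J\cong K$}

In both cases $\Omega_d$ has a single class $\bb$. We take $V_\bb:=\sP^d$, so that $D_\bb=E^{\underline d}$ by Lemma \ref{lem:leib}(iii). This proves Theorem \ref{thm:main}(i).

\subsection{Case VIII}
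We write $[a]$ for an element $a\in J$ regarded as a generator of $\sP$. The only generator of negative weight is $\tau:=[\eta]$, which is odd and has weight $-1$. The generators of weight $0$ are $e=[1]$ and the $x_i:=[\eta\xi_i]$, which are even. Those of weight $1$ are the $[\xi_i]$ and the $[\eta\xi_i\xi_j]$.

\begin{lem}\label{lem:JP}
Every element of $(\sP^d)^\fk$ of negative weight is zero, and every element of weight zero is a multiple of $e^d$.
\end{lem}

\begin{proof}
We use the derivations in \eqref{eq:delta} and compute modulo the ideal $\tau\sP$. Since $\tau^2=0$, an element of negative weight has the form $\tau f$ with $f\in\C[e,x_1,\dots,x_n]$. We have $\delta_1(\tau f)\equiv ef$, so invariance forces $f=0$.

An element of weight zero has the form $f+\tau g$. Here $f\in\C[e,x_1,\dots,x_n]$, and $g$ is a linear combination of the generators of weight $1$ with coefficients in the same ring. If the element is invariant, then for each $k$ we have
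\[
0=\delta_{\xi_k}(f+\tau g)\equiv\sum_{i\ne k}[\xi_k\xi_i]\,\frac{\partial f}{\partial x_i}+[\xi_k]\,g.
\]
The $[\xi_k\xi_i]$ are independent generators of weight $2$, and they do not occur in $[\xi_k]g$. Hence $\partial f/\partial x_i=0$ for $i\ne k$. Taking $k=1$ and $k=2$, we find that $f\in\C e^d$. Then $0=\delta_1(f+\tau g)\equiv eg$, so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dec} and \ref{thm:main}{\rm(iii)} in Case VIII]
The injection $T\mapsto T(e^d)$ of Lemma \ref{lem:cyc} preserves weights. So Lemma \ref{lem:JP} gives $\End_\g(\sP^d)=\C\,\id\oplus\mathcal N_d$, where $\mathcal N_d$ is the sum of the components of positive weight. This is a nilpotent ideal.

The map $T\mapsto D_T$ also preserves weights, by Lemma \ref{lem:leib}(i). Hence, for $T\in\mathcal N_d$, the operator $D_T$ is a sum of operators of positive weight. It is therefore nilpotent on the finite dimensional space $\sP^k$.
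\end{proof}

The next proposition shows that in Case VIII an invariant operator is not determined by its eigenvalues.

\begin{prp}\label{prp:N}
For every $n\ge2$ we have $\mathcal N_3\ne0$.
\end{prp}

\begin{proof}
Let $A'$ be the Grassmann algebra on $\xi_0,\dots,\xi_n$, with the Poisson bracket
\[
\{f,g\}:=(-1)^{|f|}\Big(\partial_0f\,\partial_0g-\sum_{i\ge1}\partial_if\,\partial_ig\Big).
\]
Consider the parity reversing bijection $J\to A'$ given by $a+\eta b\mapsto\xi_0a+b$. Up to sign, it carries $L_a$ to multiplication by $a$, and $L_{\eta a}$ to the Hamiltonian vector field $\{\xi_0a,\cdot\}$.

We may therefore view $\sP^3\sD^3$ as the space of polynomials of bidegree $(3,3)$ in an odd function $\psi$ and a function $\phi$ of parity $n$. These functions have coefficients in an auxiliary Grassmann algebra, and they are paired by the Berezin integral $\int\psi\phi$. Such a polynomial is $\g$-invariant if it is preserved by Hamiltonian vector fields, and by the maps $(\psi,\phi)\mapsto(g\psi,g^{-1}\phi)$ for even invertible $g$.

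Since $\psi^2=0$, we have $g\psi\{g\psi,g\psi\}=g^3\psi\{\psi,\psi\}$. The same holds for $\phi$ when $n$ is odd. Hence the polynomial
\[
I:=\int\psi\{\psi,\psi\}\,\phi^3\quad(n\text{ even}),\qquad
I:=\int\psi\{\psi,\psi\}\,\phi\{\phi,\phi\}\quad(n\text{ odd})
\]
is invariant. Take $\psi:=\xi_0$, and take $\phi:=1+s\xi_1\cdots\xi_n$ for even $n$ and $\phi:=\xi_1+s\xi_1\cdots\xi_n$ for odd $n$. Then $I=\pm3s$, while $(\int\psi\phi)^3=\pm s^3$. These two invariants are thus linearly independent, and so $\dim\End_\g(\sP^3)\ge2$.
\end{proof}

\subsection{Case IX}
It remains to prove Theorem \ref{thm:dec} for $K$. By applying $z\partial_\xi$ and $z\partial_\eta$, we see that every nonzero submodule of $\sP^d$ contains $z^d$. By applying $\xi\partial_z$ and $\eta\partial_z$, we see that $z^d$ generates $\sP^d$. The largest eigenvalue of $L_z$ on $\sP^d$ is $d$, and its eigenspace is $\C z^d$. Hence the $\sP^d$ are irreducible and pairwise non-isomorphic, and $\End_\g(\sP^d)=\C\,\id$.

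Together with Remark \ref{rmk:known}, this completes the proofs of Theorems \ref{thm:dec} and \ref{thm:main}.

\appendix
\section{Facts about invariant differential operators}\label{app}

The two lemmas below are standard, and we include their proofs for completeness.

\begin{lem}\label{lem:leib}
The following assertions hold.
\begin{itemize}
\item[\rm(i)] We have $\sPD(V)=\bigoplus_{a,b}\sP^a\sD^b$. Restriction to $\sP^b$ is an isomorphism from $\sP^a\sD^b$ onto $\Hom_\C(\sP^b,\sP^a)$, which is equivariant for $\mathfrak{gl}(J)$ and for even linear automorphisms of $J$.
\item[\rm(ii)] If $T\in\End_\g(\sP^d)$ and $v_1,\dots,v_k\in J$ are homogeneous, then
\[
D_T(v_1\cdots v_k)=d!\sum_{|I|=d}\varepsilon_I\,T(v_I)\,v_{I^c}.
\]
Here $I\subseteq\{1,\dots,k\}$, $v_I$ is the ordered product of the $v_i$ for $i\in I$, and $\varepsilon_I$ is the Koszul sign that occurs in $v_1\cdots v_k=\varepsilon_Iv_Iv_{I^c}$.
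\item[\rm(iii)] The identity map of $\sP^l$ corresponds to the operator $E^{\underline l}$. If $D\in\sP^a\sD^a$, then $D\binom{E-a}l\in\sP^{a+l}\sD^{a+l}$.
\end{itemize}
\end{lem}

\begin{proof}
The decomposition in (i) is normal ordering. The isomorphism comes from the nondegenerate invariant pairing $\sD^b\times\sP^b\to\C$.

For $\partial\in\sD^d$, the Leibniz rule gives $\partial(v_1\cdots v_k)=\sum_{|I|=d}\varepsilon_I\,\partial(v_I)\,v_{I^c}$. This implies (ii).

The first part of (iii) is the case $T=\id$ of (ii). The second part follows from the identity $p\,\partial\binom{E-a}l=p\binom El\partial$, for $p\in\sP^a$ and $\partial\in\sD^a$.
\end{proof}

For $a\ne b$ we have $\Hom_\g(\sP^b,\sP^a)=0$. For unital $J$ this holds because $E\in\g$, and for $K$ it was shown above. By Lemma \ref{lem:leib}(i), the maps $T\mapsto D_T$ therefore give a linear isomorphism $\bigoplus_d\End_\g(\sP^d)\cong\sPD(V)^\g$.

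\begin{lem}\label{lem:cyc}
If $J$ has a unit $e$, then $e^d$ generates the $\g$-module $\sP^d$. Consequently, $T\mapsto T(e^d)$ is an injection of $\End_\g(\sP^d)$ into $(\sP^d)^\fk$.
\end{lem}

\begin{proof}
For $a\in J$ and $f\in\sP^r$ with $r<d$, we have
\[
L_a(e^{d-r}f)=(d-r)\,e^{d-r-1}af+e^{d-r}L_af.
\]
Hence a submodule that contains $e^{d-r}\sP^r$ also contains $e^{d-r-1}\sP^{r+1}$. The first assertion follows by induction on $r$, and it implies the second.
\end{proof}

\end{document}
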